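\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\fR}{\mathcal{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cbnorm}[1]{\Vert#1\Vert_{\mathrm{cb}}}

\begin{document}

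\title[Dixmier's problem for quantum groups]{Dixmier's problem for Fourier algebras of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a unimodular discrete quantum group, so that $\ell^1(\Gamma)$ is the Fourier algebra of a compact quantum group of Kac type. Assume that the adjoint subgroup of $\Gamma$ is exact; this holds for every discrete group and for every exact quantum group. We prove that all unital completely bounded homomorphisms $\ell^1(\Gamma)\to\fB(\fH)$ are similar to $*$-representations if and only if $\Gamma$ is amenable. This contains the recent solution of Dixmier's problem for discrete groups, which we do not use. We also show that unimodularity is needed: for $0<|q|<1$ the Fourier algebra of $\mathrm{SU}_q(2)$ fails the similarity property, although the dual of $\mathrm{SU}_q(2)$ is amenable.
\end{abstract}

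\maketitle

In 1950, Day \cite{day} and Dixmier \cite{dixmier} proved that uniformly bounded representations of amenable groups are unitarizable, and Dixmier asked about the converse. Pisier \cite{pisier} obtained it under a quadratic bound on the similarity. For discrete groups the unconditional converse is the main result of the recent preprint \cite{openai}.

\begin{theorem}\label{theo:groups}
A discrete group $\Gamma$ is amenable if and only if every bounded unital homomorphism $\ell^1(\Gamma)\to\fB(\fH)$ is similar to a $*$-representation.
\end{theorem}

The dual question concerns completely bounded homomorphisms of the Fourier algebra $\mathrm{A}(G)$. Brannan and Samei \cite{bs} showed that these are similar to $*$-representations when $G$ is a SIN group, and in particular when $G$ is compact. Lee, Samei and Spronk \cite{lss} extended this to QSIN groups, and found the quadratic bound there too.

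The algebras $\ell^1(\Gamma)$ for $\Gamma$ discrete, and $\mathrm{A}(G)$ for $G$ compact, are the two classical instances of the Fourier algebra $\mathrm{A}(\G)=\ell^1(\Gamma)$ of a compact quantum group $\G$ with discrete dual $\Gamma$. We say that $\ell^1(\Gamma)$ has the {\it similarity property} if each of its unital completely bounded homomorphisms into $\fB(\fH)$ is similar to a $*$-representation. The study of this property for quantum groups was begun by Brannan, Daws and Samei \cite{bds}. Brannan and Youn \cite[\S4.1]{by} proved that it holds when $\Gamma$ is amenable and unimodular. Khosravi and Youn \cite{ky} ask for non-unitarizable representations of an arbitrary non-amenable discrete quantum group. They construct them for the free unitary and the non-amenable free orthogonal quantum groups, by lifting representations of free groups.

Our main result, Theorem \ref{theo:main}, is a converse to the theorem of Brannan and Youn which needs no classical subgroup or quotient: {\it if $\Gamma$ is unimodular and its adjoint subgroup is exact, then $\ell^1(\Gamma)$ has the similarity property if and only if $\Gamma$ is amenable.} The adjoint subgroup is generated by the products $\bar\alpha\otimes\alpha$, with $\alpha$ irreducible. It is trivial when $\Gamma$ is a group, and exact when $\Gamma$ is exact. Thus we obtain Theorem \ref{theo:groups} for all discrete groups, and its analogue for all exact unimodular discrete quantum groups. We have not been able to remove the exactness assumption.

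Unimodularity, on the other hand, cannot be removed. In Theorem \ref{theo:q} we show that the Day--Dixmier theorem itself fails for the amenable duals of $\mathrm{SU}_q(2)$ and of the other Drinfeld--Jimbo deformations.

We obtain our representations from derivations, by splitting an invariant operator into a part with small rows and a part with small columns. For groups this idea is due to Bo\.zejko and Fendler \cite{bf}, and was developed by Epstein and Monod \cite{em}. Testing such a splitting against a trace goes back to work on injectivity; see \cite{pisierP}. We have not compared our argument with that of \cite{openai}, and we claim no novelty for the case of groups.

For a quantum group, one part must be compared with all of its matrix-valued translates at once, and there is no commutative algebra of functions in which to do so. Two observations overcome this. All of these comparisons are dominated by a single operator $D$, given in \eqref{eq:D}. The entries of $D^*D$ and $DD^*$ lie in an exact C*-algebra, by Proposition \ref{prop:exact}. A random matrix theorem of Haagerup and Thorbj\o rnsen then applies. The analytic tools are collected in the first section, and the main theorem is proved in the second.

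\section{Derivations and Gaussian compressions}

For compact quantum groups we follow \cite{nt}. Let $\fO$ be the Hopf $*$-algebra of $\G$, with coproduct $\Delta$, antipode $S$ and Haar state $h$. A {\it corepresentation} will mean a unitary $u=[u_{ab}]$ in $M_n\otimes\fO$ with $\Delta(u_{ab})=\sum_cu_{ac}\otimes u_{cb}$. Its character is $\chi_u=\sum_au_{aa}$. We let $\Irr$ be the set of classes of irreducible corepresentations, and fix representatives $u^\alpha$, of dimensions $d_\alpha$.

The algebra $\ell^1(\Gamma)$ is the predual of $\prod_\alpha M_{d_\alpha}$, and contains $\fO$ as a dense subalgebra. Its completely bounded maps into $\fB(\fH)$ are the extensions of those linear maps $\pi:\fO\to\fB(\fH)$ for which
\[
\cbnorm{\pi}=\sup_u\|(\id\otimes\pi)(u)\|<\infty .
\]
The supremum may be taken over all corepresentations, or only over the irreducible ones. We therefore work on $\fO$ throughout.

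Given a unital $*$-representation $\varrho$ of $\fO$ on $\fH$, a {\it $\varrho$-derivation} is a linear map $\delta:\fO\to\fB(\fH)$ with $\delta(ab)=\delta(a)\varrho(b)+\varrho(a)\delta(b)$. It is {\it inner} if it equals $\delta_T=[T,\varrho(\cdot)]$ for some $T$ in $\fB(\fH)$. The next lemma is standard.

\begin{lemma}\label{lem:der}
Let $\varrho_j$ be unital $*$-representations on spaces $\fH_j$, and let $T_j\in\fB(\fH_j)$ satisfy
\[
\sup_j\cbnorm{\delta_{T_j}}<\infty\quad\text{and}\quad\sup_j\dist(T_j,\varrho_j(\fO)')=\infty .
\]
Put $\varrho=\bigoplus\varrho_j$ and $\delta=\bigoplus\delta_{T_j}$. Then $\delta$ is a completely bounded $\varrho$-derivation which is not inner. For each $\varepsilon>0$ the unital homomorphism
\[
\pi=\begin{bmatrix}\varrho&\varepsilon\delta\\0&\varrho\end{bmatrix}
\]
has $\cbnorm{\pi}\le1+\varepsilon\cbnorm{\delta}$ and is not similar to a $*$-representation.
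\end{lemma}

\begin{proof}
Suppose $\delta=\delta_X$, and let $X_j$ be the compression of $X$ to $\fH_j$. Then $T_j-X_j\in\varrho_j(\fO)'$, so all of the distances are at most $\|X\|$, contrary to assumption.

The norm estimate for $\pi$ is clear. If $\pi$ were similar to a $*$-representation, the first summand, being invariant, would be the range of a bounded idempotent $\left[\begin{smallmatrix}1&X\\0&0\end{smallmatrix}\right]$ commuting with $\pi$. This would give $\varepsilon\delta=-\delta_X$.
\end{proof}

All tensor products of C*-algebras below are minimal. Recall that a C*-algebra $B$ is {\it exact} if, for each closed ideal $I$ in a unital C*-algebra $C$, the kernel of $B\otimes C\to B\otimes(C/I)$ is $B\otimes I$. Nuclear algebras are exact, and exactness passes to subalgebras and to tensor products \cite{bo}. A {\it Ginibre matrix} of size $m$ has independent centred complex Gaussian entries of variance $1/m$.

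\begin{theorem}[{Haagerup and Thorbj\o rnsen \cite[Theorem 4.5]{ht}}]\label{theo:ht}
Let $x_1,\dots,x_s$ be elements of an exact C*-algebra with $\|\sum x_i^*x_i\|\le1$ and $\|\sum x_ix_i^*\|\le1$. For each $m$, let $Y_1,\dots,Y_s$ be independent Ginibre matrices of size $m$. Then, almost surely,
\[
\limsup_{m\to\infty}\Big\|\sum_ix_i\otimes Y_i\Big\|\le2 .
\]
\end{theorem}

For $X=[X_{ab}]$ in $M_n\otimes\fB(\fH)$ we write $\tr X=\frac1n\sum_aX_{aa}$. For a linear map $\Phi$ on $M_n$ we abbreviate $(\Phi\otimes\id)(X)$ to $\Phi(X)$. A unit vector $\Omega$ in $\fH$ determines, on matrices of any size, the seminorm
\[
\|X\|_2=\langle\tr(X^*X)\Omega,\Omega\rangle^{1/2}\le\|X\| .
\]

\begin{proposition}\label{prop:gauss}
Let $0<\theta<1$ and $n\ge1/\theta$. Let $u,t\in M_n\otimes\fB(\fH)$, with $u$ unitary and
\begin{equation}\label{eq:split}
\tr(t^*t)\le\theta,\qquad\tr\big((u-t)(u-t)^*\big)\le\theta .
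\end{equation}
Let $D\in M_n\otimes\fB(\fK)$ be a contraction with $\tr(D^*D)\le4\theta$ and $\tr(DD^*)\le4\theta$. Suppose that the entries of $D^*D$ and $DD^*$ lie in an exact C*-subalgebra $B$ of $\fB(\fK)$. Then there are an integer $N$ and a completely positive map $\Phi:M_n\to M_N$ such that
\[
\|\Phi(D)\|\le5,\quad\|\Phi(t)\|_2\le1,\quad\|\Phi(u-t)^*\|_2\le1,\quad\|\Phi(u)\|_2\ge\tfrac12\theta^{-1/4}.
\]
\end{proposition}

\begin{proof}
Let $k=\lceil2\sqrt\theta\,n\rceil$, so that $2\sqrt\theta\,n\le k\le3\sqrt\theta\,n$. Take independent Ginibre matrices $Y_{bl}$ of size $m$, for $1\le b\le n$ and $1\le l\le k$. With $e_{bl}$ the $n\times k$ matrix units, set
\[
G=k^{-1/2}\sum_{b,l}e_{bl}\otimes Y_{bl},\qquad\Phi(x)=G^*(x\otimes1_m)G\in M_{km}.
\]
We show that, almost surely, $\Phi$ has the four properties for all large $m$.

Let $P$ be either $|D|$ or $|D^*|$. Then $P\in M_n\otimes B$ and $0\le P\le1$. By Kadison's inequality, $\|\tr P\|\le\|\tr(P^2)\|^{1/2}\le2\sqrt\theta$. Omitting identity legs, we have
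\[
P^{1/2}G=\sum_{b,l}x_{bl}\otimes Y_{bl},\qquad x_{bl}=k^{-1/2}P^{1/2}(e_{bl}\otimes1).
\]
The $x_{bl}$ lie in a corner of the exact algebra $M_{n+k}\otimes B$, and
\[
\sum x_{bl}x_{bl}^*=P\le1,\qquad\sum x_{bl}^*x_{bl}=\frac nk\,1_k\otimes\tr P\le1 .
\]
Theorem \ref{theo:ht} gives $\limsup_m\|P^{1/2}G\|\le2$. Polar decomposition gives $D=|D^*|^{1/2}w|D|^{1/2}$ with $\|w\|\le1$. Hence $\limsup_m\|\Phi(D)\|\le4$.

For the remaining estimates, recall that independent Ginibre matrices satisfy
\[
\tr(Y_i^*Y_jY_{i'}^*Y_{j'})\to\delta_{ij}\delta_{i'j'}+\delta_{ij'}\delta_{ji'}
\]
almost surely. (The limit is the mean, by Wick's formula, and the variance is $O(m^{-2})$.) Since $\Phi(e_{ab})=k^{-1}\sum_{l,l'}e_{ll'}\otimes Y_{al}^*Y_{bl'}$, it follows that
\[
\tr\big(\Phi(e_{ab})^*\Phi(e_{a'b'})\big)\to\frac1k\delta_{aa'}\delta_{bb'}+\frac1{k^2}\delta_{ab}\delta_{a'b'} .
\]
Therefore, for $X$ in $M_n\otimes\fB(\fH)$,
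\[
\lim_m\|\Phi(X)\|_2^2=\frac nk\|X\|_2^2+\frac{n^2}{k^2}\|(\tr X)\Omega\|^2 .
\]
Note that $\|(\tr X)\Omega\|\le\|X\|_2$. For $X=t$ and for $X=(u-t)^*$, the limit is thus at most $\theta(n/k+n^2/k^2)\le\frac12\sqrt\theta+\frac14<1$. For $X=u$ it is at least $n/k\ge1/(3\sqrt\theta)$.
\end{proof}

\section{Similarity for unimodular quantum groups}

In this section $\Gamma$ is unimodular; equivalently, $\G$ is of Kac type. Then $h$ is a trace, $S$ preserves the involution, and $\bar u=[u_{ab}^*]$ is unitary for every corepresentation $u$. Explicitly,
\begin{equation}\label{eq:kac}
\sum_bu_{ab}^*u_{a'b}=\delta_{aa'},\qquad\sum_au_{ab}u_{ab'}^*=\delta_{bb'} .
\end{equation}
Let $L^2$ be the completion of $\fO$ with respect to $h$, and let $\Omega=1\in L^2$. The vectors $d_\alpha^{1/2}u^\alpha_{ij}$ form an orthonormal basis. We let $\fO$ act on $L^2$ by left multiplication. Its norm closure is $\mathrm{C}^*_r(\Gamma)$, on which $h$ is faithful, and we write $M$ for its weak closure.

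\begin{definition}
A {\it subgroup} of $\Gamma$ is a set $\Lambda\subseteq\Irr$ which contains the trivial class and is closed under conjugation and under taking constituents of tensor products. It is itself a discrete quantum group, and $\mathrm{C}^*_r(\Lambda)$ is the closed span of its coefficients in $\mathrm{C}^*_r(\Gamma)$. We call $\Lambda$ {\it exact} if $\mathrm{C}^*_r(\Lambda)$ is exact. The {\it adjoint subgroup} $\Lambda_\ad$ is the smallest subgroup containing the constituents of $\bar\alpha\otimes\alpha$ for all $\alpha$ in $\Lambda$.
\end{definition}

We use amenability through Kesten's criterion \cite{banica,kyed,tomatsu}: {\it $\Lambda$ is amenable if and only if $\dim w$ belongs to the spectrum of $\operatorname{Re}\chi_w$ in $\mathrm{C}^*_r(\Lambda)$ for every corepresentation $w$ with constituents in $\Lambda$.}

Let $z_\alpha$ be the projection of $L^2$ onto the span of the $u^\alpha_{ij}$. Let $Z\cong\ell^\infty(\Irr)$ be the commutative von Neumann algebra generated by these projections. We write $N_u(\gamma,\alpha)$ for the multiplicity of $\gamma$ in $u\otimes\alpha$.

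\begin{lemma}\label{lem:fusion}
Let $u$ be a corepresentation of dimension $n$. The operators
\[
p_{\gamma\alpha}=u^*(1\otimes z_\gamma)u\,(1\otimes z_\alpha),\qquad\gamma,\alpha\in\Irr,
\]
are mutually orthogonal projections with sum $1$, and
\begin{equation}\label{eq:fusion}
\tr p_{\gamma\alpha}=\frac{N_u(\gamma,\alpha)d_\gamma}{nd_\alpha}\,z_\alpha,\qquad
\tr(up_{\gamma\alpha}u^*)=\frac{N_{\bar u}(\alpha,\gamma)d_\alpha}{nd_\gamma}\,z_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the $\gamma$-isotypic projection of $u\otimes\alpha$, acting on $\C^n\otimes\C^{d_\alpha}$. Then
\[
z_\gamma(u_{ab}u^\alpha_{ij})=\sum_{b',j'}u_{ab'}u^\alpha_{ij'}P_{(b',j'),(b,j)} .
\]
Hence, for each $i$, the operator $u^*(1\otimes z_\gamma)u$ leaves $\C^n\otimes\operatorname{span}_j\{u^\alpha_{ij}\}$ invariant and acts there as $P$. In particular it commutes with $1\otimes z_\alpha$, which proves the first assertion.

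As $P$ is an intertwiner, $u_{13}^*P_{12}u_{13}=u^\alpha_{23}P_{12}(u^\alpha_{23})^*$. Applying $\Tr$ to the first leg and using \eqref{eq:kac}, we see that $(\Tr\otimes\id)(P)$ commutes with $u^\alpha$. It is therefore a scalar, and this scalar is $N_u(\gamma,\alpha)d_\gamma/d_\alpha$. This gives the first formula, which may be written as
\[
\sum_{a,b}u_{ab}^*z_\gamma u_{ab}z_\alpha=N_u(\gamma,\alpha)\frac{d_\gamma}{d_\alpha}\,z_\alpha .
\]
Since $n\tr(up_{\gamma\alpha}u^*)=z_\gamma\sum_{a,b}u_{ab}z_\alpha u_{ab}^*$, the second formula follows by applying this to $\bar u$ and taking adjoints.
\end{proof}

For a bounded function $f$ on $\Irr\times\Irr$ and $a$ in $\fO$, put
\[
a^f=\sum_{\gamma,\alpha}f(\gamma,\alpha)\,z_\gamma az_\alpha .
\]
The sum converges strongly to a bounded operator, because
\begin{equation}\label{eq:trunc}
[u_{ab}^f]=u\sum_{\gamma,\alpha}f(\gamma,\alpha)p_{\gamma\alpha} .
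\end{equation}
For a subgroup $\Lambda$, let $\fR(\Lambda)$ be the C*-algebra generated by the products $(a^f)^*b^g$. Here $f$ and $g$ are arbitrary bounded functions, and $a,b$ are coefficients of one and the same $u^\alpha$, with $\alpha\in\Lambda$. Taking $\alpha$ trivial shows that $Z\subseteq\fR(\Lambda)$. Replacing $\alpha$ by $\bar\alpha$ shows that the products $a^f(b^g)^*$ also belong to $\fR(\Lambda)$.

The next proof treats $\fR(\Lambda)$ as an algebra with a quantum group action whose fixed points commute. For related permanence arguments see \cite{dlrz,vv}.

\begin{proposition}\label{prop:exact}
If $\Lambda_\ad$ is exact, then $\fR(\Lambda)$ is exact.
\end{proposition}

\begin{proof}
Write $\fR=\fR(\Lambda)$, $B=\mathrm{C}^*_r(\Lambda_\ad)$ and $\Delta^{(2)}=(\Delta\otimes\id)\Delta$. Define $F$ on $L^2\otimes L^2\otimes L^2$ by
\[
F(a\otimes\zeta\otimes b)=\Delta^{(2)}(\zeta)(a\otimes1\otimes b),\qquad a,\zeta,b\in\fO .
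\]
It is isometric, since $(\id\otimes h\otimes\id)\Delta^{(2)}=h(\cdot)1\otimes1$. For a corepresentation $u$, unitarity and \eqref{eq:kac} give
\begin{equation}\label{eq:Finv}
F\Big(\sum_{k,l}u_{ki}^*a\otimes u_{kl}\otimes u_{jl}^*b\Big)=a\otimes u_{ij}\otimes b .
\end{equation}
So $F$ is unitary, and $\sigma(x)=F(1\otimes x\otimes1)F^*$ is an injective $*$-homomorphism on $\fB(L^2)$. We have $\sigma(a)=\Delta^{(2)}(a)$ for $a\in\fO$, and $\sigma(z_\alpha)=1\otimes z_\alpha\otimes1$. Consequently
\[
\sigma(u_{ab}^f)=\sum_{c,d}u_{ac}\otimes u_{cd}^f\otimes u_{db} .
\]
Applied to the generators of $\fR$, this shows that $\sigma(\fR)\subseteq B\otimes\fR\otimes B$.

Let $E=(h\otimes\id\otimes h)\sigma$ on $\fR$. Thus $E(x)$ is the compression of $\sigma(x)$ to $\Omega\otimes L^2\otimes\Omega$. By \eqref{eq:Finv} with $a=b=1$, and the orthogonality relations,
\[
\langle E(x)u^\alpha_{ij},u^\beta_{i'j'}\rangle=\delta_{\alpha\beta}\delta_{ii'}\delta_{jj'}\,d_\alpha^{-2}\sum_{k,l}\langle xu^\alpha_{kl},u^\alpha_{kl}\rangle .
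\]
Hence $E(\fR)\subseteq Z$.

Now let $I$ be a closed ideal in a unital C*-algebra $C$, and let $x$ be a positive element of the kernel of $\fR\otimes C\to\fR\otimes(C/I)$. We must show that $x\in\fR\otimes I$. Let $\kappa$ be the quotient map of $\fR\otimes C$ by $\fR\otimes I$, and regard $y=(\sigma\otimes\id)(x)$ as an element of $(B\otimes B)\otimes(\fR\otimes C)$.

The slice of $y$ by $h\otimes h$ is $(E\otimes\id)(x)$. This lies in $Z\otimes C$ and vanishes in $Z\otimes(C/I)$. As $Z$ is exact, it lies in $Z\otimes I$. Thus the positive element $(\id\otimes\kappa)(y)$ has zero slice by the faithful state $h\otimes h$, and so is zero. Exactness of $B\otimes B$ now gives $y\in B\otimes B\otimes\fR\otimes I$. For an approximate unit $(e_i)$ of $I$, we conclude that
\[
\|x-x(1\otimes e_i)\|=\|y-y(1\otimes e_i)\|\to0 .
\]
Therefore $x\in\fR\otimes I$.
\end{proof}

\begin{remark}\label{rem:scope}
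{\bf (i)} If $\Lambda$ is a discrete group, exact or not, then all $d_\alpha$ equal $1$ and $\Lambda_\ad$ is trivial.

{\bf (ii)} If $\Lambda$ is exact, then so is $\Lambda_\ad$. Exact discrete quantum groups include the amenable ones, whose reduced C*-algebras are nuclear \cite{tomatsu}, and the free orthogonal ones. The class is also stable under monoidal equivalence of the compact duals \cite{vv}.
\end{remark}

We now come to the main theorem.

\begin{theorem}\label{theo:main}
Let $\Gamma$ be a unimodular discrete quantum group. Suppose that it has a non-amenable subgroup $\Lambda$ for which $\Lambda_\ad$ is exact. Then

{\bf (a)} some multiple $\varrho$ of the regular representation admits a completely bounded $\varrho$-derivation which is not inner; and

{\bf (b)} for each $\varepsilon>0$ there is a unital homomorphism $\pi:\ell^1(\Gamma)\to\fB(\fH)$ with $\cbnorm{\pi}\le1+\varepsilon$ which is not similar to a $*$-representation.

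\noindent In particular, if $\Gamma_\ad$ is exact, then $\ell^1(\Gamma)$ has the similarity property if and only if $\Gamma$ is amenable.
\end{theorem}

\begin{remark}
We cannot take $\varepsilon=0$ in (b): Khosravi and Youn \cite{ky} show that every unital completely contractive homomorphism of $\ell^1(\Gamma)$ is a $*$-representation.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The last assertion follows from (b), with $\Lambda=\Gamma$, together with the theorem of Brannan and Youn \cite[\S4.1]{by} that $\ell^1(\Gamma)$ has the similarity property when $\Gamma$ is amenable and unimodular. We shall deduce (a) and (b) from Lemma \ref{lem:der}.

Let $r(a)$ denote right multiplication by $a\in\fO$ on $L^2$, and let $\varrho_0=r\circ S$ be the right regular representation. Its commutant is $M$. For a corepresentation $v$ put $V=(\id\otimes r)(v)$. Since $S(v_{ab})=v_{ba}^*$, we have $(\id\otimes\varrho_0)(v)=V^*$, so $V$ is unitary.

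Fix $0<\theta<1$. It suffices to find an integer $N$ and an operator $T$ in $M_N\otimes\fB(L^2)$ such that, relative to the representation $1_N\otimes\varrho_0$,
\begin{equation}\label{eq:goal}
\cbnorm{\delta_T}\le5\quad\text{and}\quad\dist(T,M_N\otimes M)\ge\tfrac14\theta^{-1/4}-1 .
\end{equation}

\smallskip
{\it Step 1: splitting a corepresentation.}
By Kesten's criterion, there is $w$ with constituents in $\Lambda$ such that $\dim w$ is not in the spectrum of $\operatorname{Re}\chi_w$. The character of $w\oplus\bar w\oplus1$ is $1+2\operatorname{Re}\chi_w$, and its norm is less than $1+2\dim w$. A large tensor power $u$ of this corepresentation therefore satisfies
\[
\bar u\cong u\quad\text{and}\quad1\le\|\chi_u\|<\theta n,\qquad\text{where }n=\dim u .
\]
After a unitary change of basis, $u$ is block diagonal with blocks of the form $u^\alpha$, $\alpha\in\Lambda$.

The non-negative matrix $N_u$ represents multiplication by $\chi_u$ on the orthonormal system of irreducible characters. Hence it is symmetric, and its norm on $\ell^2(\Irr)$ is less than $\theta n$. In each connected component of its graph choose a vertex $\alpha_0$. On that component define $\psi=\sum_{j\ge0}(\theta n)^{-j}N_u^j\delta_{\alpha_0}$. Then $\psi$ is strictly positive on $\Irr$, and
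\[
\sum_\gamma N_u(\gamma,\alpha)\psi(\gamma)\le\theta n\,\psi(\alpha)\qquad\text{for all }\alpha .
\]

Let $f(\gamma,\alpha)=1$ if $d_\gamma/d_\alpha\le\psi(\gamma)/\psi(\alpha)$, and $f(\gamma,\alpha)=0$ otherwise. Put $t=[u_{ab}^f]$. By \eqref{eq:trunc} we have $t=up$, where $p=\sum f(\gamma,\alpha)p_{\gamma\alpha}$ is a projection. Thus $t^*t=p$, and $q=(u-t)(u-t)^*$ equals $u(1-p)u^*$. By \eqref{eq:fusion}, both $\tr p$ and $\tr q$ belong to $Z$. The value of $\tr p$ at $\alpha$ is
\[
\frac1n\sum_{\gamma:\,f(\gamma,\alpha)=1}N_u(\gamma,\alpha)\frac{d_\gamma}{d_\alpha}
\le\frac1n\sum_\gamma N_u(\gamma,\alpha)\frac{\psi(\gamma)}{\psi(\alpha)}\le\theta .
\]
The value of $\tr q$ at $\gamma$ is
\[
\frac1n\sum_{\alpha:\,f(\gamma,\alpha)=0}N_u(\alpha,\gamma)\frac{d_\alpha}{d_\gamma}
\le\frac1n\sum_\alpha N_u(\alpha,\gamma)\frac{\psi(\alpha)}{\psi(\gamma)}\le\theta .
\]
So \eqref{eq:split} holds.

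\smallskip
{\it Step 2: one operator which controls all translates.}
Define $D$ in $M_n\otimes\fB(L^2\otimes L^2)$ by
\begin{equation}\label{eq:D}
D_{ab}=\sum_c\big(u_{ac}\otimes t_{cb}-t_{ac}\otimes u_{cb}\big).
\end{equation}
We claim that every linear map $\Phi:M_n\to M_N$ satisfies
\begin{equation}\label{eq:control}
\cbnorm{\delta_{\Phi(t)}}\le\|\Phi(D)\| .
\end{equation}

The coproduct extends to an isometry $W:L^2\to L^2\otimes L^2$. It satisfies $Wa=\Delta(a)W$ for $a\in\fO$, and
\[
Wz_\alpha=(z_\alpha\otimes1)W=(1\otimes z_\alpha)W .
\]
Using these two expressions for $Wz_\alpha$ in turn, we get
\begin{equation}\label{eq:two}
Wt_{ab}=\Big(\sum_ct_{ac}\otimes u_{cb}\Big)W=\Big(\sum_cu_{ac}\otimes t_{cb}\Big)W .
\end{equation}

Let $v$ be any corepresentation, on $\C^l$ say, and let $V=(\id\otimes r)(v)$. Number the legs of $\C^l\otimes L^2\otimes L^2$ as $0,1,2$. The corepresentation identity gives $(1\otimes W)V=V_{01}V_{02}(1\otimes W)$. We may therefore define an isometry by
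\[
J=V_{02}(1\otimes W)=V_{01}^*(1\otimes W)V .
\]
The unitary $V_{02}$ commutes with all operators on leg $1$, and with left multiplications on leg $2$. So the first formula for $J$ and the first formula in \eqref{eq:two} give
\[
J(1\otimes t_{ab})=\Big(1\otimes\sum_ct_{ac}\otimes u_{cb}\Big)J .
\]
Likewise, $V_{01}$ commutes with left multiplications on leg $1$, and with all operators on leg $2$. So the second formulas give
\[
JV^*(1\otimes t_{ab})V=\Big(1\otimes\sum_cu_{ac}\otimes t_{cb}\Big)J .
\]
Subtracting, we obtain
\[
J\big(V^*(1\otimes t_{ab})V-1\otimes t_{ab}\big)=(1\otimes D_{ab})J .
\]
Tensor this with $\Phi(e_{ab})$ and sum over $a,b$. With $T=\Phi(t)$, and identity legs omitted, we find that
\[
\|(\id\otimes\delta_T)(v)\|=\|TV^*-V^*T\|=\|V^*TV-T\|\le\|\Phi(D)\| .
\]
As $v$ was arbitrary, \eqref{eq:control} follows.

\smallskip
{\it Step 3: estimates for $D$.}
Now number the legs of $\C^n\otimes L^2\otimes L^2$ as $0,1,2$. Then
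\[
D=u_{01}t_{02}-t_{01}u_{02}=u_{01}\big((upu^*)_{02}-p_{01}\big)u_{02} .
\]
The middle factor is a difference of two projections, so $\|D\|\le1$. We also have $D=(u-t)_{01}u_{02}-u_{01}(u-t)_{02}$. Hence
\[
D^*D\le2p_{02}+2u_{02}^*p_{01}u_{02},\qquad DD^*\le2q_{01}+2u_{01}q_{02}u_{01}^* .
\]
By \eqref{eq:kac},
\[
\tr(u_{02}^*p_{01}u_{02})=(\tr p)\otimes1,\qquad\tr(u_{01}q_{02}u_{01}^*)=1\otimes\tr q .
\]
Step 1 now gives $\tr(D^*D)\le4\theta$ and $\tr(DD^*)\le4\theta$.

The matrices $t$ and $D$ have the same block diagonal form as $u$. Each entry of $D^*D$ is therefore a linear combination of terms $x^*x'\otimes y^*y'$, in which $x,x',y,y'$ are entries of $u$ or $t$ from a single block. These terms lie in $\fR(\Lambda)\otimes\fR(\Lambda)$, and so, in the same way, do the entries of $DD^*$. This C*-algebra is exact by Proposition \ref{prop:exact}.

\smallskip
{\it Step 4: the distance to the commutant.}
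All hypotheses of Proposition \ref{prop:gauss} have been verified. Let $\Phi:M_n\to M_N$ be the resulting map, and put $T=\Phi(t)$. Then $\cbnorm{\delta_T}\le5$ by \eqref{eq:control}.

Let $c\in M_N\otimes M$. On one hand,
\[
\|c\|_2\le\|T\|_2+\|T-c\|\le1+\|T-c\| .
\]
On the other hand, $\Phi(u)-c$ belongs to $M_N\otimes M$, where $\|\cdot\|_2$ is the norm given by a trace. Thus
\[
\|\Phi(u)-c\|_2=\|(\Phi(u)-c)^*\|_2\le\|\Phi(u-t)^*\|_2+\|T-c\|\le1+\|T-c\| .
\]
Adding the two estimates gives
\[
\tfrac12\theta^{-1/4}\le\|\Phi(u)\|_2\le2+2\|T-c\| .
\]
This proves \eqref{eq:goal}. Letting $\theta$ tend to $0$ along a sequence and applying Lemma \ref{lem:der} completes the proof.
\end{proof}

The freedom to choose $\Lambda$ lets us weaken the hypothesis further. Put $\Gamma_0=\Gamma$ and $\Gamma_{j+1}=(\Gamma_j)_\ad$.

\begin{corollary}
Let $\Gamma$ be unimodular, and suppose that $\Gamma_j$ is exact for some $j\ge0$. Then the following are equivalent:

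{\bf (i)} $\Gamma$ is amenable;

{\bf (ii)} $\ell^1(\Gamma)$ has the similarity property; and

{\bf (iii)} for each unital $*$-representation $\varrho$, every completely bounded $\varrho$-derivation is inner.
\end{corollary}

\begin{proof}
That (i) implies (ii) is the theorem of Brannan and Youn. The triangular matrix in the proof of Lemma \ref{lem:der} shows that (ii) implies (iii).

Suppose that $\Gamma$ is not amenable. Let $i\le j$ be the largest index for which $\Gamma_i$ is not amenable. Then $\Gamma_{i+1}$ is either amenable or contained in $\Gamma_j$, and in both cases it is exact. Theorem \ref{theo:main} (a), with $\Lambda=\Gamma_i$, shows that (iii) fails.
\end{proof}

\begin{remark}
Steps 1 and 2, and the estimates for $D$ in Step 3, hold for every non-amenable unimodular $\Gamma$. Exactness is used only to apply Theorem \ref{theo:ht}. That theorem is false for general C*-algebras, where the coefficients may contain the complex conjugates of the random matrices. A proof of the following statement thus appears to need a further idea.
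\end{remark}

\begin{conjecture}
For every unimodular discrete quantum group $\Gamma$, the similarity property of $\ell^1(\Gamma)$ implies that $\Gamma$ is amenable.
\end{conjecture}

\section{The case of $q$-deformations}

We finish by showing what can happen without unimodularity. Fix a real $q$ with $0<|q|<1$, and write $\kappa=|q|$. The algebra $\fO(\mathrm{SU}_q(2))$ is generated by the entries of the fundamental corepresentation
\[
u^1=\begin{bmatrix}x&-qy^*\\y&x^*\end{bmatrix}.
\]
We need three standard facts \cite{woronowicz,nt}.

First, the irreducible corepresentations $u^n=[u^n_{ab}]_{a,b=0}^n$, for $n\ge0$, may be chosen so that their Woronowicz matrices are $Q_n=\operatorname{diag}(\kappa^{2a-n})$. The matrix $Q_n^{1/2}\bar u^nQ_n^{-1/2}$ is unitary.

Second, for each real $s$, the formula $u^n\mapsto Q_n^su^nQ_n^{-s}$ defines an algebra automorphism, namely an analytic continuation of the scaling group. Equivalently, for each $r>0$ there is an algebra automorphism $\tau_r$ with
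\[
\tau_r(u^n_{ab})=r^{b-a}u^n_{ab} .
\]

Third, there is a $*$-representation $\varrho$ on $\ell^2(\mathbb{N}_0)$ given by $\varrho(x)e_j=\sqrt{1-q^{2j}}\,e_{j-1}$ and $\varrho(y)e_j=q^je_j$.

Conjugation by powers of the Woronowicz matrices is used in \cite{by,ky} to produce non-unitarizable representations of {\it compact} quantum groups. Here we use it on the discrete side.

\begin{theorem}\label{theo:q}
Let $1<r<\kappa^{-1}$. Then $\pi_r=\varrho\circ\tau_r$ is a unital homomorphism which is not similar to a $*$-representation, and
\[
\cbnorm{\pi_r}\le1+\sum_{j\ge1}(r^j-r^{-j})\kappa^j<\infty .
\]
In particular $\mathrm{A}(\mathrm{SU}_q(2))$ fails the similarity property, and $\cbnorm{\pi_r}\to1$ as $r\to1$.
\end{theorem}

\begin{proof}
We have $\pi_r(y^*)e_0=re_0$. A $*$-representation sends $y^*$ to a contraction, which cannot have the eigenvalue $r>1$. So $\pi_r$ is not similar to a $*$-representation.

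Fix $n$, and write the unitary $U=(\id\otimes\varrho)(u^n)$ as $\sum_jU_j$, where $U_j$ consists of the entries with $b-a=j$. The entries of the unitary $Q_n^{1/2}\bar u^nQ_n^{-1/2}$ are $\kappa^{a-b}(u^n_{ab})^*$. Hence $\|\varrho(u^n_{ab})\|\le\kappa^{b-a}$. Since $U_j$ has at most one non-zero entry in each row and each column, $\|U_j\|\le\kappa^j$.

For $|\zeta|=1$, the operator $\sum_j\zeta^jU_j$ is a conjugate of $U$ by a diagonal unitary. Averaging over $\zeta$ against the Poisson kernel gives $\|\sum_jr^{-|j|}U_j\|\le1$. Finally,
\[
(\id\otimes\pi_r)(u^n)=\sum_jr^jU_j=\sum_jr^{-|j|}U_j+\sum_{j\ge1}(r^j-r^{-j})U_j .
\]
This gives the stated bound, which does not depend on $n$.
\end{proof}

\begin{corollary}
Let $G$ be a non-trivial simply connected compact semisimple Lie group, and let $0<q<1$. The dual of the Drinfeld--Jimbo deformation $G_q$ is amenable, but $\mathrm{A}(G_q)$ fails the similarity property.
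\end{corollary}

\begin{proof}
Amenability is due to Banica \cite{banica}. A simple root gives a surjective Hopf $*$-algebra homomorphism $\phi:\fO(G_q)\to\fO(\mathrm{SU}_{q'}(2))$ for some $0<q'<1$. Since $\phi$ sends corepresentations to corepresentations, $\cbnorm{\pi_r\circ\phi}\le\cbnorm{\pi_r}$. Since $\phi$ is surjective, $\pi_r\circ\phi$ is not similar to a $*$-representation.
\end{proof}

Thus the similarity theorem of \cite{bs,lss} for the Fourier algebra of such a group $G$ fails for each of these deformations. We do not know whether the similarity property of $\ell^1(\Gamma)$ always forces $\Gamma$ to be unimodular.

\end{document}
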